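\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A Sparre Andersen theorem for several barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a random walk with symmetric atomless steps, the joint law of the ranks of its two endpoints does not depend on the step distribution, and we give it in product form. In continuous time, the fractions of time spent below, between and above the endpoints have the Dirichlet law with parameters $(1/2,1,1/2)$. A special case settles a conjecture of Mori, Majumdar and Schehr. This law and the classical arcsine law are the first two members of an infinite family of distribution-free laws, one for each number of barriers, and we find a single integral formula for all of them. Spatial homogeneity is not needed: the laws hold for every Markov chain with atomless transitions which is its own Siegmund dual, and under mild regularity they hold for no other chain. Asymptotic formulae for first passage problems with one and two barriers are also obtained.
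\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The starting point of this article is the paper~\cite{KMR} of Kwa\'snicki, Ma{\l}ecki and Ryznar on the first passage time $\tau_x$ of a symmetric L\'evy process through a barrier at $x>0$. For processes with completely monotone jumps, they expressed $\pr(\tau_x>t)$ in terms of half-line eigenfunctions, and showed that the formula
\begin{equation}\label{eq:one}
 \pr(\tau_x>t)\sim \frac{V(x)}{\sqrt{\pi t}},\qquad t\to\infty,
\end{equation}
which goes back to~\cite{GN}, can be differentiated any number of times under mild conditions. The process enters~\eqref{eq:one} only through its renewal function $V$. The factor $1/\sqrt{\pi t}$ is universal because of the theorem of Sparre Andersen~\cite{SA}: for every random walk $S_n$ with symmetric atomless steps,
\begin{equation}\label{eq:sa}
 \pr(\text{exactly $i$ of $S_1,\dots,S_n$ are negative})=q_i\,q_{n-i},\qquad q_i=\frac{1}{4^i}\binom{2i}{i}.
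\end{equation}
This is a statement about one barrier, placed at the starting point. Below we find its counterpart for any number of barriers, and we identify the Markov chains to which these laws apply.

Problems with one barrier are governed by the Wiener--Hopf factorisation (see~\cite{BD,B}). Sparre Andersen's theorem holds for exchangeable sign-invariant steps (see~\cite{BB} for a recent account). It has an analogue for convex hulls in higher dimensions~\cite{KVZ}, and its case $i=0$ extends to a duality between autoregressive sequences~\cite{ABRS}. With two barriers the scalar factorisation is lost. As shown by Fourati~\cite{F1,F2}, it is replaced by Krein's theory and by an inverse scattering problem, and explicit answers are rare. Nevertheless, Mori, Majumdar and Schehr~\cite{MMS} conjectured that for all symmetric atomless steps,
\begin{equation}\label{eq:mms}
 \pr\Bigl(S_0=\min_{k\le n}S_k,\ S_n=\max_{k\le n}S_k\Bigr)=\frac{1}{2n}.
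\end{equation}
They proved this for Laplace distributed steps and for $n\le3$, and suggested that it should follow from a generalisation of~\eqref{eq:sa}. We know of no earlier proof. Related results concern bidirectional ballot sequences, where the steps are $\pm1$~\cite{HHPW} or have alternating signs~\cite{MPSV}.

We work with a Markov chain $X_n$ on $\R$ and its kernel $K(x,y)=\pr_x(X_1<y)$. Except in Theorem~\ref{th:converse}, we impose the following condition.

\begin{assumption}\label{asmp}
The function $K(x,y)$ is continuous in $y$, and
\begin{equation}\label{eq:sd}
 K(x,y)+K(y,x)=1,\qquad x,y\in\R .
\end{equation}
Such kernels and chains are called \emph{self-dual}.
\end{assumption}

\begin{remark}
Condition~\eqref{eq:sd} reads $\pr_x(X_1<y)=\pr_y(X_1>x)$, so the chain is its own dual in the sense of Siegmund~\cite{Si}. For a random walk, this is symmetry of the steps. The class is much larger than that of random walks: it includes iterations of random increasing homeomorphisms whose law is invariant under inversion, such as symmetric affine recursions (Section~\ref{sec:examples}). No moments are assumed.\qed
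\end{remark}

Our first result has one barrier at each end of the path.

\begin{theorem}\label{th:two}
Let $n\ge1$, $i,k\ge0$ and $i+k\le n-1$. For every self-dual chain and every starting point, the probability that $X_n>X_0$, that exactly $i$ of $X_1,\dots,X_{n-1}$ lie below $X_0$, and that exactly $k$ of them lie above $X_n$, is equal to
\begin{equation}\label{eq:two}
 \frac{q_i\,q_k}{2n}.
\end{equation}
\end{theorem}

The case $X_n<X_0$ follows by reflection. Hence the joint law of the ranks of $X_0$ and $X_n$ among $X_0,\dots,X_n$ is distribution-free. Its marginal is~\eqref{eq:sa}, and $i=k=0$ gives the conjecture~\eqref{eq:mms}. Since $\sum_{i+k=d}q_iq_k=1$, the number of positions between $X_0$ and $X_n$ is uniform on $\{0,\dots,n-1\}$.

To create more barriers, run $N\ge1$ independent copies of the chain from a point $x$, for $n_1,\dots,n_N\ge1$ steps. The \emph{barriers} are $x$ and the $N$ final positions. They cut the line into $N+2$ \emph{cells}, numbered $0,\dots,N+1$ from the left. The configuration has \emph{type} $(r,m)$, where $m=(m_0,\dots,m_{N+1})$, if $r$ final positions lie below $x$ and cell $j$ contains $m_j$ of the intermediate positions of all copies. Write $|m|=\sum m_j$, and let
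\begin{equation}\label{eq:p}
 p_N(r,m)=\sum_{n_1+\dots+n_N=N+|m|}\pr(\text{the type is $(r,m)$}),\qquad
 \Phi_{N,r}(w)=\sum_m p_N(r,m)\prod_{j=0}^{N+1}w_j^{m_j}.
\end{equation}
Thus $p_N/\binom{n-1}{N-1}$ is the law of the type when $n$ steps are divided between the copies according to a uniformly chosen composition. The following is the main theorem.

\begin{theorem}\label{th:main}
The numbers $p_N(r,m)$ are the same for all self-dual chains and all starting points. If $w\in[0,1)^{N+2}$ and $a_j=1-w_j$, then
\begin{equation}\label{eq:main}
 \Phi_{N,r}(w)=N!\,\sqrt{a_0a_{N+1}}\int_{\M}\Bigl(\sum_{j=0}^{N+1}a_j(u_j-u_{j-1})\Bigr)^{-N-1}\prod_{0\le j\le N,\ j\ne r}du_j ,
\end{equation}
where $\M$ is the set of sequences $0=u_{-1}<u_0<\dots<u_N<u_{N+1}=1$ such that
\begin{equation}\label{eq:quadric}
 \sum_{j=0}^{N+1}a_j\bigl((u_j-u_r)^2-(u_{j-1}-u_r)^2\bigr)=0 .
\end{equation}
\end{theorem}

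In continuous time, we call a c\`adl\`ag Markov process $X_t$ self-dual if its transition kernel is self-dual for every $t>0$. Every symmetric L\'evy process which is not compound Poisson has this property (the zero process counts as compound Poisson).

\begin{theorem}\label{th:cont}
Let $X_t$ be a self-dual process and let $t>0$.
\begin{enumerate}
\item[(a)] Let $A_0,A_1,A_2$ be the fractions of $[0,t]$ which the path spends below both of $X_0$ and $X_t$, between them, and above both. Then $(A_0,A_1,A_2)$ has the Dirichlet law with parameters $(1/2,1,1/2)$, and it is independent of the sign of $X_t-X_0$.
\item[(b)] Run $N$ independent copies from $x$, with an independent vector of durations uniform on $\{t_i\ge0,\ t_1+\dots+t_N=t\}$. Let $A_j$ be the fraction of the total time spent in cell $j$. Then
\[
 \ex\Bigl(\bigl(1-\textstyle\sum_jw_jA_j\bigr)^{-N};\ \text{$r$ final positions lie below $x$}\Bigr)=\Phi_{N,r}(w).
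\]
\end{enumerate}
\end{theorem}

The next result shows that self-duality is the right hypothesis.

\begin{theorem}\label{th:converse}
\begin{enumerate}
\item[(a)] Let $K$ be the kernel of any Markov chain on $\R$, jointly continuous and strictly increasing in $y$. Suppose that for every starting point, every $N$ and $r$, and every $m$ with $|m|\le1$, the number $p_N(r,m)$ takes the value given by Theorem~\ref{th:main}. Then $K$ is self-dual.
\item[(b)] Let $S_n$ be any random walk with an atomless step $\xi$, and let $h(y)=\pr(\xi>y)-\pr(\xi<-y)$. Then
\[
 \pr(\text{$S_1$ and $S_2$ lie between $0$ and $S_3$})=\tfrac13+\tfrac12h(0)^2+\tfrac12\ex\,h(|\xi|)^2 .
\]
Hence Theorem~\ref{th:two} and its reflected version characterise symmetric walks. Likewise, a L\'evy process with atomless marginals is symmetric if and only if $A_1$ is uniform on $[0,1]$ for every $t>0$.
\end{enumerate}
\end{theorem}

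Finally, we return to~\eqref{eq:one}. Part~(a) below extends it beyond independent increments, and part~(b) is its analogue for two barriers.

\begin{theorem}\label{th:fpt}
\begin{enumerate}
\item[(a)] For a self-dual chain, let $\tau_y=\inf\{n\ge1:X_n>y\}$. For $x<y$, let $v_k=\pr_y(\tau_y>k,\ X_k>x)$. Then
\[
 \pr_x(\tau_y>n)=\sum_{k=0}^n v_k\,q_{n-k},\qquad
 \lim_{n\to\infty}\sqrt{\pi n}\;\pr_x(\tau_y>n)=\sum_{k=0}^\infty v_k\in[1,\infty].
\]
\item[(b)] For every symmetric L\'evy process which is not compound Poisson, and all $x,y>0$,
\begin{equation}\label{eq:twosided}
 \pr\bigl(-x\le X_s\le X_t+y\ \text{ for all $s\in[0,t]$}\bigr)\sim\frac{V(x)V(y)}{2t},\qquad t\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The idea of the proof of Theorem~\ref{th:main} is to freeze the barriers and record how much weighted occupation mass falls in each cell. By self-duality these masses lie on a fixed quadric, and the positions of the barriers form an orthogonal coordinate system on it. The generating function $\Phi_{N,r}$ turns out to be a volume written in these coordinates, so it cannot depend on the chain. Orthogonal coordinates also arise from linear integral equations in Zakharov's dressing method~\cite{Z}; we use no results from that theory.

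Section~\ref{sec:pre} collects preliminary material. The orthogonality relations are proved in Section~\ref{sec:orth}, and Theorem~\ref{th:main} in Section~\ref{sec:main}. Section~\ref{sec:ranks} contains the proofs of Theorems~\ref{th:two}, \ref{th:cont} and~\ref{th:converse}, and Section~\ref{sec:fpt} that of Theorem~\ref{th:fpt}. Examples are given in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Regular kernels}

Since the transition laws have no atoms, the starting point and all later positions of all copies are almost surely distinct. The type is therefore well defined. We say that a kernel is \emph{regular} if $K(x,dy)=k(x,y)dy$ with $k$ positive, bounded and jointly continuous.

\begin{lemma}\label{lem:approx}
For every self-dual kernel $K$ there are regular self-dual kernels $K_\eps$ such that, as $\eps\to0^+$, the numbers $p_N(r,m)$ for $K_\eps$ converge to those for $K$.
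\end{lemma}

\begin{proof}
By~\eqref{eq:sd}, $K$ is monotone and continuous in each variable, so it is jointly continuous. Let $K_\eps(x,y)=\ex K(x+\eps G,y+\eps G')$, where $G,G'$ are independent standard normal variables. This kernel satisfies~\eqref{eq:sd}. If $\varphi_\eps$ is the density of $\eps G$, then $K_\eps$ has the density $\iint\varphi_\eps(x-u)\varphi_\eps(y-v)K(u,dv)du$, so it is regular.

As $K_\eps\to K$ locally uniformly, $K_\eps(x_\eps,dy)$ converges weakly to $K(x,dy)$ whenever $x_\eps\to x$. By induction on the number of steps, the joint laws of all positions converge weakly. The type is locally constant on the set of configurations without ties, which has full measure for $K$.
\end{proof}

\subsection{Weighted occupation measures}

Fix $N\ge0$, weights $w_0,\dots,w_{N+1}\in[0,1)$ and levels
\[
 -\infty=x_{-1}<x_0<\dots<x_N<x_{N+1}=\infty .
\]
Let $W=w_j$ on $(x_{j-1},x_j)$, and put
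\[
 a_j=1-w_j,\qquad c_l=w_l-w_{l+1}=a_{l+1}-a_l,\qquad \bar w=\max_j w_j.
\]
For $z\in\R$, define a finite atomless measure and its distribution function by
\[
 \nu_z(dy)=\sum_{n=1}^\infty\ex_z\bigl(W(X_1)\cdots W(X_{n-1});\ X_n\in dy\bigr),\qquad F_z(y)=\nu_z((-\infty,y)).
\]
Conditioning on the last step gives
\begin{equation}\label{eq:renewal}
 F_z(y)=\int K(u,y)\,\mu_z(du),\qquad\text{where }\mu_z=\delta_z+W\nu_z .
\end{equation}
If $K$ is regular, then $\nu_z$ has the positive continuous density $g_z(y)=\int k(u,y)\mu_z(du)$.

\begin{lemma}\label{lem:diff}
Let $K$ be regular, and fix $z$. Then $F_z(y)$ is a $C^1$ function of $(x_0,\dots,x_N,y)$, $F_z(\infty)$ is a $C^1$ function of $(x_0,\dots,x_N)$, and
\[
 \frac{\partial F_z(y)}{\partial x_l}=c_l\,g_z(x_l)\,F_{x_l}(y),\qquad y\in(-\infty,\infty].
\]
\end{lemma}

\begin{proof}
The $n$-th term of the series for $F_z(y)$ is
\[
 \int_{\R^{n-1}}k(z,y_1)W(y_1)k(y_1,y_2)\cdots W(y_{n-1})K(y_{n-1},y)\,dy_1\cdots dy_{n-1}.
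\]
Treat the levels in different factors $W(y_i)$ as separate variables. Differentiation with respect to the level $x_l$ in $W(y_i)$ replaces $W(y_i)dy_i$ by $c_l\delta_{x_l}(dy_i)$. The result is bounded by $\bar w^{\,n-2}\sup k$. It is continuous in all variables, by dominated convergence and because $u\mapsto k(u,\cdot)$ is continuous in $L^1(\R)$ by Scheff\'e's lemma. The derivative in $y$ is continuous and bounded by $\bar w^{\,n-1}\sup k$. We may therefore apply the chain rule and sum over $i$ and $n$. The part before $y_i$ sums to $g_z(x_l)$, and the part after it sums to $F_{x_l}(y)$.
\end{proof}

\subsection{Suprema of symmetric L\'evy processes}
\label{sec:levy}

The facts in this subsection are needed only for Theorem~\ref{th:fpt}(b). Let $X_t$ be a symmetric L\'evy process which is not compound Poisson, and let $M_t=\sup_{s\le t}X_s$. The law of $X_t$ has no atoms for $t>0$ (Theorem~27.4 in~\cite{Sa}). Let $e_z$ be an independent exponential time with rate $z$. By the Wiener--Hopf factorisation (Chapter~VI of~\cite{B}), $M_{e_z}$ and $M_{e_z}-X_{e_z}$ are independent and have the same law. This law is infinitely divisible with infinite L\'evy measure, so it has no atoms. Moreover,
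\[
 z^{-1/2}\,\pr(M_{e_z}\le x)\uparrow V(x)<\infty\qquad\text{as }z\downarrow0 ,
\]
where $V$ is the renewal function of the ladder-height process, normalised as in~\eqref{eq:one}.

Fix $x,y>0$ and let $f(s)=\pr(M_s\le x,\ M_s-X_s\le y)$. Then
\begin{equation}\label{eq:f}
 \int_0^\infty f(s)\,ds=V(x)V(y),\qquad f(s)\le Cs^{-3/2}.
\end{equation}
Indeed, the Laplace transform of $f$ is $z^{-1}\pr(M_{e_z}\le x)\pr(M_{e_z}\le y)$, which gives the equality. The inequality follows by the standard splitting of $[0,s]$ into three equal parts. On the event defining $f(s)$, the supremum of the first part is at most $x$, that of the reversed last part is at most $y$, and $X_s\in[-y,x]$. Taking $z=1/s$ above gives $\pr(M_s\le x)\le2V(x)/\sqrt s$, which handles the outer parts. For the middle part, the Kolmogorov--Rogozin inequality gives $\sup_b\pr(X_s-b\in[-y,x])\le C/\sqrt s$.

\section{Orthogonality relations}
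\label{sec:orth}

In the proof of Theorem~\ref{th:main} for regular kernels, self-duality is used only through the following identity.

\begin{lemma}\label{lem:key}
For all $z,z'\in\R$,
\begin{equation}\label{eq:key}
 \int(1-W)\,dF_z=1,\qquad \int(1-W)\,d(F_zF_{z'})=F_z(z')+F_{z'}(z).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:renewal}, $\nu_z$ and $\mu_z$ have the same total mass. This is the first formula. By~\eqref{eq:renewal} and~\eqref{eq:sd},
\[
 \int F_z\,d\mu_{z'}+\int F_{z'}\,d\mu_z=\iint\bigl(K(u,v)+K(v,u)\bigr)\mu_z(du)\mu_{z'}(dv)=F_z(\infty)F_{z'}(\infty).
\]
Since $F_z$ and $F_{z'}$ are continuous, the left-hand side equals $F_z(z')+F_{z'}(z)+\int W\,d(F_zF_{z'})$. The right-hand side equals $\int d(F_zF_{z'})$.
\end{proof}

We now rewrite~\eqref{eq:key} in the space $\R^{N+3}$, with coordinates indexed by $-1,0,\dots,N+1$. Let $e_j$ be the standard basis, let $\one=(1,\dots,1)$, and define the bilinear form
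\[
 B(v,v')=\sum_{j=0}^{N+1}a_j(v_jv'_j-v_{j-1}v'_{j-1}).
\]
Its matrix is diagonal, with entries $-a_0,-c_0,\dots,-c_N,a_{N+1}$. For $0\le l\le N$, put
\[
 Y^l=\bigl(F_{x_l}(x_j)\bigr)_{j=-1}^{N+1},\qquad T_l=Y^l_{N+1}=F_{x_l}(\infty),\qquad Z^l=e_l+c_lY^l .
\]
Note that $Y^l_{-1}=Z^l_{-1}=0$. By the definition of $B$ and Lemma~\ref{lem:key},
\begin{equation}\label{eq:BY}
 B(\one,\one)=0,\qquad B(Y^l,\one)=1,\qquad B(Y^l,Y^j)=Y^l_j+Y^j_l .
\end{equation}
Since $B(e_l,v)=-c_lv_l$, it follows that
\begin{equation}\label{eq:BZ}
 B(Z^l,\one)=0,\qquad B(Z^l,Y^j)=c_lY^l_j,\qquad B(Z^l,Z^j)=-c_l\delta_{lj}
\end{equation}
for $0\le l,j\le N$. We need two consequences.

\begin{lemma}\label{lem:det}
Let $0\le r\le N$. Form the matrix with columns $Y^r$ and $Z^l$ $(l\ne r)$, and delete its rows $-1$ and $r$. The resulting determinant has absolute value $(a_0a_{N+1})^{-1/2}$.
\end{lemma}

\begin{proof}
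By continuity in $w$, we may assume that all $c_l$ are nonzero. Let
\[
 v=Y^r-Y^r_r\one,\qquad \tilde Z^l=Z^l-Z^l_r\one\quad(l\ne r).
\]
The $r$-th coordinates of these vectors vanish, and $Z^l_r=c_lY^l_r$ for $l\ne r$. By~\eqref{eq:BY} and~\eqref{eq:BZ}, each $\tilde Z^l$ is $B$-orthogonal to $\one$, $v$ and $e_r$, and $B(\tilde Z^l,\tilde Z^j)=-c_l\delta_{lj}$. The Gram matrix of $\one,v,e_r$ is
\[
 \begin{pmatrix}0&1&-c_r\\1&0&0\\-c_r&0&-c_r\end{pmatrix},
\]
and its determinant is $c_r$. Let $Q$ be the square matrix with columns $\one,v,e_r$ and $\tilde Z^l$ $(l\ne r)$. We have shown that
\[
 (\det Q)^2\,a_0a_{N+1}\prod_{l=0}^N|c_l|=|\det(Q^{\top}BQ)|=\prod_{l=0}^N|c_l| .
\]
Replacing $v$ by $Y^r$ and $\tilde Z^l$ by $Z^l$ does not change $\det Q$. After this, $\one$ is the only column with a nonzero entry in row $-1$. It remains to expand along that row, and then along the column $e_r$.
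\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_{l=0}^Nc_lT_l^2=1/a_0-1/a_{N+1}$.
\end{lemma}

\begin{proof}
Again we may assume that all $c_l$ are nonzero, so that $B$ is nondegenerate. By~\eqref{eq:BZ}, the $N+2$ vectors $\one,Z^0,\dots,Z^N$ are linearly independent, and so they span the hyperplane $\{v:B(v,\one)=0\}$. The vector $b=e_{-1}/a_0+e_{N+1}/a_{N+1}$ satisfies $B(b,v)=v_{N+1}-v_{-1}$. Hence it lies in this hyperplane, and $B(b,Z^l)=c_lT_l$. Therefore $b=-\sum_lT_lZ^l+\gamma\one$ for some $\gamma$, and
\[
 \frac1{a_{N+1}}-\frac1{a_0}=B(b,b)=-\sum_{l=0}^Nc_lT_l^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:zero}
For $N=0$, Lemma~\ref{lem:det} states that
\[
 T_0=\sum_{n=0}^\infty\ex_{x_0}\bigl(W(X_1)\cdots W(X_n)\bigr)=\frac1{\sqrt{(1-w_0)(1-w_1)}} .
\]
This is~\eqref{eq:sa}, for all self-dual chains.\qed
\end{remark}

\section{Barriers as coordinates}
\label{sec:main}

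In this section $K$ is regular, $N\ge1$ and $0\le r\le N$. The level $x_r=x$ is fixed, and the other $N$ levels range over the open convex set $\X$ given by $x_0<\dots<x_N$. We write $Y=Y^r$, $T=T_r$ and $g=g_x$; all three depend on the point of $\X$. Define
\[
 u_j=Y_j/T,\qquad -1\le j\le N+1 .
\]
Since $g>0$, we have $0=u_{-1}<u_0<\dots<u_{N+1}=1$. By~\eqref{eq:BY}, $B(Y,\one)=1$ and $B(Y-Y_r\one,Y-Y_r\one)=0$. The first relation says that
\begin{equation}\label{eq:T}
 \frac1T=\sum_{j=0}^{N+1}a_j(u_j-u_{j-1}),
\end{equation}
and the second one is~\eqref{eq:quadric}. Thus $u$ maps $\X$ into $\M$.

The derivative of the left-hand side of~\eqref{eq:quadric} with respect to $u_r$ is $-2\sum_ja_j(u_j-u_{j-1})$, which is negative. Hence $\M$ is the graph of a smooth function of $u'=(u_j:0\le j\le N,\ j\ne r)$ over an open subset of $\R^N$. We use $u'$ as coordinates on $\M$.

\begin{lemma}\label{lem:diffeo}
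The map $u:\X\to\M$ is a $C^1$ diffeomorphism, and its Jacobian $J=\det(\partial u_j/\partial x_l)_{j,l\ne r}$ satisfies
\begin{equation}\label{eq:jac}
 \prod_{l\ne r}g(x_l)=\sqrt{a_0a_{N+1}}\;T^{N+1}\,|J| .
\end{equation}
\end{lemma}

\begin{proof}
We have $Y_j=F_x(x_j)$. By Lemma~\ref{lem:diff}, for $l\ne r$,
\begin{equation}\label{eq:dY}
 \frac{\partial Y}{\partial x_l}=g(x_l)\,(e_l+c_lY^l)=g(x_l)\,Z^l .
\end{equation}
Delete the coordinates $-1$ and $r$, so that $Y$ becomes $T\cdot(u',1)$. The determinant with columns $Y$ and $\partial Y/\partial x_l$ $(l\ne r)$ is then $\pm T^{N+1}J$. By~\eqref{eq:dY} and Lemma~\ref{lem:det}, we obtain~\eqref{eq:jac}. In particular $J\ne0$, and $u$ is a local diffeomorphism.

Next, $u$ is proper. Take a sequence which leaves every compact subset of $\X$. Along a subsequence, either $x_0\to-\infty$, or $x_N\to\infty$, or $x_j-x_{j-1}\to0$ for some $j$. The measure $\nu_x$ is dominated by $\sum_n\bar w^{\,n-1}\pr_x(X_n\in dy)$, which is finite, atomless and independent of the levels. So the $\nu_x$-mass of one cell tends to zero. Since $T\ge1$, one of the differences $u_j-u_{j-1}$ tends to zero, and the images do not stay in a compact subset of $\M$.

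A proper local homeomorphism between connected manifolds is a covering map. It is therefore enough to show that $\M$ is contractible. To a point of $\M$ assign
\[
 \Bigl(\frac{u_j}{u_r}\Bigr)_{0\le j<r}\qquad\text{and}\qquad\Bigl(\frac{u_j-u_r}{1-u_r}\Bigr)_{r<j\le N}.
\]
This is a point in a product of two open simplices. Given any such point, \eqref{eq:quadric} takes the form $\alpha u_r^2=\beta(1-u_r)^2$, where $\alpha,\beta>0$ depend continuously on that point. This equation has exactly one solution $u_r\in(0,1)$. Hence $\M$ is homeomorphic to the product of the two simplices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $K$ is regular. In the series $\Phi_{N,r}(w)$, every intermediate position $y$ carries the weight $W(y)$, where the levels are the barriers. Fix the $N$ final positions and integrate over the intermediate ones. After summation over its length, a copy which ends at $x_l$ contributes $g(x_l)$. The final positions can be assigned to the copies in $N!$ ways, so
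\begin{equation}\label{eq:Phi}
 \Phi_{N,r}(w)=N!\int_{\X}\prod_{l\ne r}g(x_l)\,dx_l .
\end{equation}
Formula~\eqref{eq:main} follows from Lemma~\ref{lem:diffeo} and~\eqref{eq:T} by a change of variables. Its right-hand side depends neither on $K$ nor on $x$, so the same is true of the coefficients $p_N(r,m)$. Lemma~\ref{lem:approx} extends this to all self-dual kernels.
\end{proof}

\section{Ranks and occupation times}
\label{sec:ranks}

For $N=1$ the integral can be evaluated, most easily with the help of Lemma~\ref{lem:sum}.

\begin{proof}[Proof of Theorem~\ref{th:two}]
The probability in question is $p_1(0,(i,j,k))$, where $j=n-1-i-k$. By Theorem~\ref{th:main}, we may take $K$ regular. Let $x_0=x$, and suppose that $c_1=a_2-a_1>0$. By~\eqref{eq:Phi}, the last coordinate of~\eqref{eq:dY}, and Lemma~\ref{lem:sum},
\[
 \Phi_{1,0}(w)=\int_x^\infty g(x_1)\,dx_1,\qquad \frac{dT_0}{dx_1}=c_1g(x_1)T_1,\qquad c_0T_0^2+c_1T_1^2=\frac{a_2-a_0}{a_0a_2}.
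\]
By Remark~\ref{rem:zero} and dominated convergence, as $x_1$ runs from $x$ to $\infty$, $T_0$ increases from $(a_0a_2)^{-1/2}$ to $(a_0a_1)^{-1/2}$. We can therefore introduce a variable $s$, decreasing from $\infty$ to $0$, by the first of the formulae
\[
 a_0a_2T_0^2=\frac{a_2+s}{a_1+s},\qquad a_0a_2T_1^2=\frac{a_0+s}{a_1+s}.
\]
The second formula then follows from the quadratic relation. Differentiating the first one gives $2a_0a_2T_0\,dT_0=-c_1(a_1+s)^{-2}ds$. Hence
\[
 \Phi_{1,0}(w)=\int\frac{dT_0}{c_1T_1}=\frac12\int_0^\infty\frac{ds}{(a_1+s)\sqrt{(a_0+s)(a_2+s)}} .
\]
Now write $a_l+s=(1+s)(1-w_l/(1+s))$, and use $(1-z)^{-1/2}=\sum q_iz^i$. The coefficient of $w_0^iw_1^jw_2^k$ on the right-hand side is
\[
 \frac{q_iq_k}{2}\int_0^\infty\frac{ds}{(1+s)^{i+j+k+2}}=\frac{q_iq_k}{2n}.
\]
The two power series agree on a nonempty open set, so their coefficients are equal.
\end{proof}

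Self-dual kernels form a convex set. This allows us to use different kernels at different steps.

\begin{proposition}\label{prop:exch}
Let $n=N+|m|$, and let $K_1,\dots,K_n$ be self-dual kernels. The number $p_N(r,m)$ does not change if the $n$ steps are made with the kernels $K_1,\dots,K_n$, taken in uniformly random order.
\end{proposition}

\begin{proof}
For the kernel $\sum\theta_iK_i$, where $\theta_i\ge0$ and $\sum\theta_i=1$, the sum in~\eqref{eq:p} is a homogeneous polynomial of degree $n$ in $\theta$. By Theorem~\ref{th:main}, this polynomial is $p_N(r,m)(\theta_1+\dots+\theta_n)^n$. Compare the coefficients of $\theta_1\cdots\theta_n$.
\end{proof}

To pass to continuous time, we compute moments by sampling the path at random times, as is done for one barrier in~\cite{ADP}.

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Fix $m$, and let $n=N+|m|$. Realise the durations by cutting $[0,t]$ at $N-1$ independent uniform points, and run one copy on each piece. Choose $|m|$ further independent uniform times, and regard the positions at these times as the intermediate ones. Given the paths, their counts in the cells are multinomial with probabilities $A_j$.

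On the other hand, the $n-1$ points divide $[0,t]$ into $n$ exchangeable spacings. These are independent of the composition $(n_1,\dots,n_N)$ which records the number of spacings in each piece, and this composition is uniform. We apply Proposition~\ref{prop:exch} conditionally on the unordered set of spacings, and obtain
\begin{equation}\label{eq:moments}
 \frac{|m|!}{\prod_jm_j!}\;\ex\Bigl(\prod_jA_j^{m_j};\ \text{$r$ final positions lie below $x$}\Bigr)=\binom{n-1}{N-1}^{-1}p_N(r,m).
\end{equation}
Part~(b) follows by expanding $(1-\sum w_jA_j)^{-N}$.

For $N=1$ and $r=0$, the right-hand side of~\eqref{eq:moments} is $q_{m_0}q_{m_2}/(2n)$. The same holds for $r=1$, since the reflected kernel $1-K(-x,-y)$ is self-dual. With rising factorials, $q_i=(1/2)_i/i!$. Thus, given either sign of $X_t-X_0$, the mixed moments are $(1/2)_{m_0}(1)_{m_1}(1/2)_{m_2}/(2)_{|m|}$. These are the moments of the Dirichlet law in~(a).
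\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
(a) The case $N=1$, $m=0$ gives $K(x,x)=1/2$ for all $x$. Now take $r=0$ and $m=(0,\dots,0,1)$. This type occurs when one copy makes two steps, passing through some $y>x$, and all final positions lie in $(x,y)$. Hence
\[
 p_N(0,m)=N\int_x^\infty\bigl(\tfrac12-K(y,x)\bigr)\bigl(K(x,y)-\tfrac12\bigr)^{N-1}K(x,dy).
\]
For a self-dual kernel this equals $N\int_0^{1/2}s^Nds$. Substitute $s=K(x,y)-1/2$. By the hypothesis, the bounded continuous function $1-K(x,y)-K(y,x)$ of $s\in(0,1/2)$ is orthogonal to $s^{N-1}$ for all $N\ge1$. It therefore vanishes, which proves~\eqref{eq:sd}.

(b) Let $\eps_i$ be the sign of the $i$-th step $\xi_i$. The event occurs in two disjoint ways. The first is $\eps_1=\eps_2=\eps_3$, which has probability $(1+3h(0)^2)/4$. The second is $\eps_1=\eps_3=-\eps_2$ together with $|\xi_2|<\min(|\xi_1|,|\xi_3|)$. The indicator of this sign pattern is $(1+\eps_1\eps_3-\eps_1\eps_2-\eps_2\eps_3)/4$. Let $G(y)=\pr(|\xi|>y)$. Integrating over $|\xi_2|=y$, we find that the second probability is
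\[
 -\frac14\int_0^\infty(G^2+h^2)\,dG+\frac14\int_0^\infty G\,d(h^2)=\frac1{12}-\frac{h(0)^2}4+\frac12\ex\,h(|\xi|)^2 .
\]
The sum of the two is the stated formula. The function $h$ is continuous, tends to $0$ at infinity, and is constant on every interval free of the mass of $|\xi|$. So the value $1/3$ is attained only if $h=0$, that is, if $\xi$ is symmetric.

Finally, let $X_t$ be a L\'evy process with atomless marginals and characteristic exponent $\Psi$, and suppose that $\ex A_1^2=1/3$ for all $t$. Sample it at the epochs of an independent Poisson process with rate $1$. Given the third epoch $t$, the first two form a uniform sample from $[0,t]$. So for the sampled walk the above probability is $1/3$. Its step is then symmetric, which means that $1/(1+\Psi)$ is real, and $X_t$ is symmetric. The opposite implication is contained in Theorem~\ref{th:cont}(a).
\end{proof}

\section{First passage times}
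\label{sec:fpt}

\begin{proof}[Proof of Theorem~\ref{th:fpt}(a)]
Use Lemma~\ref{lem:key} with the single level $y$ and the weights $w_0=s$, $w_1=0$. Let
\[
 T=\sum_{n\ge0}s^n\pr_y(\tau_y>n),\qquad T'=\sum_{n\ge0}s^n\pr_x(\tau_y>n).
\]
Then $T=F_y(\infty)=1+sF_y(y)$ and $T'=F_x(\infty)=1+sF_x(y)$. By Remark~\ref{rem:zero}, $T=(1-s)^{-1/2}$. The second identity in~\eqref{eq:key} reads
\[
 F_y(x)+F_x(y)=TT'-sF_y(y)F_x(y),
\]
that is, $F_y(x)=T(T'-F_x(y))$. Multiplying by $s$, we get $(1-s)TT'=T-sF_y(x)$. Hence
\[
 T'=T\bigl(1+s(F_y(y)-F_y(x))\bigr)=(1-s)^{-1/2}\sum_{k\ge0}v_ks^k .
\]
This is the first formula. If $\sum v_k<\infty$, the limit follows from Karamata's Tauberian theorem for monotone sequences. Otherwise it follows from Fatou's lemma.
\end{proof}

For part~(b) we need~\eqref{eq:mms} together with the height of the path. For random walks there is a direct argument, a signed variant of the classical cycle lemma. It gives a second proof of~\eqref{eq:mms}. Ordinary cyclic shifts were used for paths with alternating steps in~\cite{MPSV}.

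\begin{lemma}\label{lem:cycle}
Let $S_n$ be a random walk with symmetric atomless steps. Let $C_m$ be the event that $S_0$ is the smallest and $S_m$ the largest of $S_0,\dots,S_m$, and let $H_m=\max_{0\le k<m}|S_m-2S_k|$. Then
\[
 \pr(C_m,\ S_m\in dh)=\frac1{2m}\,\pr(H_m\in dh).
\]
\end{lemma}

\begin{proof}
Put $D_k=S_m-2S_k$ for $0\le k<m$, and extend this sequence by $D_{k+m}=-D_k$. The $2m$ values in a period are almost surely distinct, and the largest one is $H_m$. The transformation of the steps $(\xi_1,\dots,\xi_m)\mapsto(\xi_2,\dots,\xi_m,-\xi_1)$ preserves their law and replaces $D_k$ by $D_{k+1}$. So the index of the largest value is uniform modulo $2m$, and independent of $H_m$. The event $C_m$ is the event that this index is $0$, and then $S_m=H_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fpt}(b)]
We begin with a random walk as in Lemma~\ref{lem:cycle}. Let $M_n$ be its maximum and $R_n$ its range (maximum minus minimum). Put
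\[
 U_n=\{-x\le S_k\le S_n+y\text{ for all }k\le n\},\qquad E_n=\{M_n\le x,\ M_n-S_n\le y\}.
\]
Fix $i$ and $m$. Remove the steps $i+1,\dots,i+m$, and change the signs of the first $i$ steps. This gives a walk $S'$ with $n-m$ steps, independent of the removed piece. Let $M'$ and $R'$ be its maximum and range. The walk $S$ has its minimum at time $i$ and its maximum at time $i+m$ if and only if three conditions hold: the removed piece belongs to $C_m$, the maximum of $S'$ is at time $i$, and the height $h$ of the removed piece exceeds $R'$. In that case
\[
 R_n=h,\qquad -\min_kS_k=M',\qquad M_n-S_n=M'-S'_{n-m}.
\]
We sum over $i$ and $m$ and use Lemma~\ref{lem:cycle}. From now on $H_m$ denotes a copy independent of the walk. Then
\begin{equation}\label{eq:up}
 \pr(U_n,\ \text{minimum before maximum})=\sum_{m=1}^n\frac1{2m}\,\pr(E_{n-m},\ R_{n-m}<H_m).
\end{equation}
If the maximum comes first, we apply the same construction to $-S$. The event $U_n$ becomes $h-M'\le x$, $h-(M'-S'_{n-m})\le y$. Since $R'<h$, these inequalities imply that $-S'$ belongs to $E_{n-m}$, and that $h\le R'+x$. Hence
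\begin{equation}\label{eq:down}
 \pr(U_n,\ \text{maximum before minimum})\le\sum_{m=1}^n\frac1{2m}\,\pr(E_{n-m},\ H_m\le R_{n-m}+x).
\end{equation}
Both formulae remain true if we add the condition $R_n>1$ on the left and $H_m>1$ on the right.

Now let $S_k=X_{k\delta}$, where $\delta=t/n$ and $n\to\infty$ through powers of $2$. Then $\pr(U_n)$ decreases to the left-hand side of~\eqref{eq:twosided}, which we denote by $P(t)$. Let $f_\delta(s)=\pr(E_{\lfloor s/\delta\rfloor})$. By Subsection~\ref{sec:levy}, $\pr(M_s=x)=\pr(M_s-X_s=y)=0$ for almost every $s$, and so $f_\delta\to f$ almost everywhere. In the $m$-th terms of~\eqref{eq:up} and~\eqref{eq:down}, write $s=(n-m)\delta$, so that $1/(2m)=\delta/(2(t-s))$. Fix $A>1$, and let $t>2A$.

Suppose that $s\le A$. We have $H_m\ge|S_m|$ in Lemma~\ref{lem:cycle}, and $|X_u|\to\infty$ in probability. Also, $R_{n-m}$ does not exceed the range of $X$ on $[0,A]$. Therefore $\pr(H_m\le R_{n-m}+x)\le\eps_t$, where $\eps_t$ does not depend on $s$ and $\delta$, and $\eps_t\to0$ as $t\to\infty$. The probability on the right of~\eqref{eq:up} is thus between $f_\delta(s)-\eps_t$ and $f_\delta(s)$, while that in~\eqref{eq:down} is at most $\eps_t$.

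Suppose that $s>A$. With the condition $H_m>1$ added, both probabilities are at most $f_\delta(s)\pr(H_m>1)$. By the standard maximal inequality for L\'evy processes,
\[
 \pr(H_m>1)\le\pr\Bigl(\sup_{u\le t-s}|X_u|>\tfrac13\Bigr)\le C\min(1,t-s).
\]

Let $\rho(t)$ be the probability that the range of $X$ on $[0,t]$ is at most $1$. It is submultiplicative and tends to zero, so it decays exponentially. Letting $\delta\to0$, we obtain
\begin{align*}
 P(t)&\ge\frac1{2t}\Bigl(\int_0^Af(s)\,ds-A\eps_t\Bigr),\\
 P(t)&\le\frac1{2(t-A)}\Bigl(\int_0^Af(s)\,ds+A\eps_t\Bigr)+C\int_A^t\frac{f(s)}{1+t-s}\,ds+\rho(t).
\end{align*}
By~\eqref{eq:f}, the last integral is at most $C(A^{-1/2}t^{-1}+t^{-3/2}\log t)$, with $C$ independent of $A$ and $t$. Multiply by $t$, let $t\to\infty$, and then let $A\to\infty$. By~\eqref{eq:f}, $tP(t)\to V(x)V(y)/2$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Exchangeable steps}

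Let $b_1,\dots,b_n$ be real numbers such that no nontrivial sum with coefficients $0,\pm1$ vanishes. Apply Proposition~\ref{prop:exch} to the random walk kernels with steps $\pm b_i+\eta$, where the sign is fair and $\eta$ is uniform on a small interval $[-\eps,\eps]$. The perturbation does not affect the ranks. Hence exactly
\[
 2^{n-1}(n-1)!\,q_iq_k
\]
of the $2^nn!$ signed permutations of $b_1,\dots,b_n$ give a path as in Theorem~\ref{th:two}. For $n=4$ these numbers are:
\[
\begin{array}{c|cccc}
 &k=0&k=1&k=2&k=3\\\hline
 i=0&48&24&18&15\\
 i=1&24&12&9&\\
 i=2&18&9&&\\
 i=3&15&&&
\end{array}
\]
By conditioning, Theorems~\ref{th:two} and~\ref{th:main} hold whenever the steps are exchangeable and sign-invariant, and ties have probability zero.

\subsection{Random homeomorphisms}

Let $X_n=\phi_n(X_{n-1})$, where $\phi_n$ are independent copies of a random increasing homeomorphism $\phi$ of $\R$. Suppose that $\phi^{-1}$ has the same law as $\phi$, and that $\phi(x)$ is atomless for each $x$. Then
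\[
 \pr(\phi(x)<y)=\pr(x<\phi^{-1}(y))=\pr(\phi(y)>x),
\]
so the chain is self-dual. Recurrence of symmetric iterations of homeomorphisms was studied in~\cite{DKNP}. An example is the affine recursion $X_n=\alpha_nX_{n-1}+\beta_n$, where $\alpha>0$, and $(\alpha,\beta)$ has a density and the same law as $(1/\alpha,-\beta/\alpha)$. From every starting point, such a chain stays above that point for $n$ steps with probability $q_n$, and~\eqref{eq:two} holds.

\subsection{Spatially inhomogeneous jump processes}

Take a symmetric L\'evy process which is not compound Poisson, for example one of the subordinate Brownian motions of~\cite{KMR}. At the epochs of an independent Poisson process, move it by independent random increasing homeomorphisms whose law is invariant under inversion. The map $X_0\mapsto X_t$ is a composition of translations and such homeomorphisms. Reversing the order of the factors shows that it has the same law as its inverse, and the last translation makes $X_t$ atomless. Thus Theorem~\ref{th:cont} applies, although the jumps depend on the position.

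\subsection{Three barriers}

Two symmetric walks issued from the same point form a single walk with a marked intermediate position. Summation over $n_1+n_2=n$ lets the mark run over all intermediate positions, exactly one of which has a given rank. By Theorem~\ref{th:two},
\[
 p_2(1,m)=\frac{q_{m_0}q_{m_3}}{|m|+2}.
\]
By Theorem~\ref{th:main}, this holds for all self-dual chains, although for them the two paths cannot in general be joined in this way.

In contrast, the rank of a third position of one walk, at a prescribed time, cannot in general be added to Theorem~\ref{th:two}. For $n=3$, three ranks determine the whole order, and
\[
 \pr(S_3<0<S_1<S_2)=\tfrac18\,\pr(|\xi_3|>|\xi_1|+|\xi_2|).
\]
This equals $1/32$ for Laplace distributed steps, and $1/48$ for uniform ones.

\end{document}
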